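\documentclass[10pt]{article}

\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\innp}[1]{\left\langle #1 \right\rangle}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Fr}[1]{\mathfrak{#1}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{\textbf{A Short Construction of Geometrically \\ Equivalent Hyperbolic Orbifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
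\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of McReynolds, Meyer, and Stover on nonisometric finite covers with the same totally geodesic subspaces. The proof applies to every finite volume hyperbolic orbifold of dimension at least three. After strong approximation, it rests on factoring a characteristic polynomial in odd dimensions and on computing a trace in even dimensions.
\end{abstract}

\section{Introduction}

Sunada's covering construction \cite{Sunada} shows that the lengths of closed geodesics need not determine a hyperbolic manifold. One can ask whether totally geodesic subspaces of higher dimension do better. When they exist, they determine the commensurability class among arithmetic hyperbolic $3$--manifolds, by work of McReynolds--Reid \cite{McR}, and among standard arithmetic hyperbolic $m$--manifolds, by work of Meyer \cite{Meyer}. Examples showing that they do not determine the isometry class were given in \cite{McR} in dimension three. The extension to all dimensions is the main theorem of McReynolds--Meyer--Stover \cite{MMS}, and this article gives a simpler proof of it.

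For a hyperbolic orbifold $M$, consider the immersed, orientable, nonflat, finite volume totally geodesic subspaces of positive codimension. Their isometry classes form the \textbf{totally geodesic set} $\mathrm{TG}(M)$. Counted with multiplicity, they form the \textbf{totally geodesic spectrum} $\mathcal{TG}(M)$. Orbifolds with the same set are \textbf{geometrically equivalent}, and those with the same spectrum are \textbf{geometrically isospectral}.

\begin{thm}\label{thmA}
Let $M$ be a complete, finite volume hyperbolic $m$--orbifold with $m \geq 3$.
\begin{itemize}
\item[(a)] $M$ has nonisometric finite covers $M',N'$ with $\mathcal{TG}(M') = \mathcal{TG}(N')$.
\item[(b)] $M$ has an infinite sequence of pairs of nonisometric finite covers $(M_j,N_j)$ such that:
\begin{itemize}
\item[(i)] $\mathrm{TG}(M_j) = \mathrm{TG}(N_j)$ for every $j$;
\item[(ii)] $\Vol(M_j)/\Vol(N_j) \to \infty$.
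\end{itemize}
\end{itemize}
\end{thm}

For closed arithmetic $M$ this is \cite[Thm.~1.1]{MMS}. It also contains \cite[Thm.~5.3]{MMS}, without the hypothesis made there on the field of definition.

The argument in \cite{MMS} tabulates the possible orders of the reductions of totally geodesic subgroups using Bruhat--Tits theory, and then applies Zsigmondy's theorem. We work instead with the invariant subspace that such a subgroup has in the standard representation. This removes both tools, the classification of arithmetic lattices and their geodesic subspaces, and the separate appeal to \cite{McR} for $m=3$. It also fills a gap: for even $m$, the subgroups sought in \cite{MMS} do not exist (see Remark~1 at the end).

Several ideas are borrowed. For odd $m$, the use of a group of prime order that avoids all totally geodesic subgroups is due to \cite{McR} and \cite{MMS}, as is the way the theorem follows from it. We find that group by the classical device of constraining a Galois group at several primes. Prasad--Rapinchuk \cite{PR} developed this device for Zariski dense subgroups, and its relevance is noted in \cite[Rem.~1]{MMS}. For even $m$, we take covers defined by subspaces of a Lie algebra over $\F_p$. Leininger--McReynolds--Neumann--Reid \cite[\S 4]{LMNR} used such covers for length and eigenvalue sets, and observed that a suitable plane in $\Fr{sl}_2(\F_p)$ meets every conjugacy class. What we add is that, under the principal embedding of $\Fr{sl}_2$, a totally geodesic subgroup meets it in at most a line.

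\section{Notation and Overview}\label{section:overview}

Here we fix notation, reduce the comparison of two covers to group theory, and describe the two constructions.

\subsection{Preliminaries}

Set $d=m+1$, and use the hyperboloid model to view isometries of $\Hy^m$ as $d\times d$ matrices. Isometric quotients of $\Hy^m$ then come from conjugate subgroups of $\GL_d(\C)$. We may replace $M$ by a finite cover, so by Selberg's lemma we assume that $M=\Gamma\backslash\Hy^m$ with $\Gamma<\SO_0(m,1)$ torsion-free.

Let $Y\subset\Hy^m$ be a hyperbolic subspace with $2\le\dim Y<m$, and let $\Lambda=\Stab_\Gamma(Y)$. If $\Lambda\backslash Y$ has finite volume, we call $\Lambda$ a \textbf{totally geodesic subgroup}. These subgroups are permuted by conjugation in $\Gamma$. The subspaces counted by $\mathcal{TG}(M)$ are the orientable quotients $\Lambda\backslash Y$, one for each $\Gamma$--orbit of $Y$.

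Throughout, $U\subset\C^d$ denotes the complex span of $Y$. Thus $\Lambda$ preserves the orthogonal decomposition
\[
\C^d=U\oplus U^\perp,\qquad 3\le \dim U<d.
\]
Its action on $U^\perp$ is bounded. Its action on $U$ is unbounded, and is irreducible because the Zariski closure of the image contains $\SO(U)$, by the Borel density theorem \cite[Ch.~V]{Rag}.

\subsection{Strategy of Proof: Comparing covers}

For a finite index subgroup $\Delta<\Gamma$, let $I(\Lambda,\Delta)$ be the multiset of groups $\Lambda\cap g\Delta g^{-1}$, with one entry for each coset $g\Delta\in\Gamma/\Delta$. The next lemma relaxes the criterion of \cite[Lemma 4.1]{McR}.

\begin{lemma}\label{L:Covers}
Let $\Delta_1,\Delta_2<\Gamma$ have finite index. If $I(\Lambda,\Delta_1)$ and $I(\Lambda,\Delta_2)$ agree as sets for every totally geodesic $\Lambda$, then the covers $\Delta_i\backslash\Hy^m$ are geometrically equivalent. If they always agree as multisets, the covers are geometrically isospectral.
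\end{lemma}

\begin{proof}
The subspaces of $\Delta\backslash\Hy^m$ lying over $\Lambda\backslash Y$ correspond to the $\Delta$--orbits of the translates $g^{-1}Y$, and so to the double cosets $\Lambda g\Delta$. Put $\Sigma=\Lambda\cap g\Delta g^{-1}$. The subspace attached to $\Lambda g\Delta$ is isometric to $\Sigma\backslash Y$, and this double coset is a union of $[\Lambda:\Sigma]$ cosets of $\Delta$. The number of these subspaces isometric to a given $X$ is therefore
\[
\sum_{\Sigma\in I(\Lambda,\Delta),\ \Sigma\backslash Y\cong X}\frac{1}{[\Lambda:\Sigma]}.
\]
Summing over the $\Gamma$--orbits of subspaces $Y$ gives both claims.
\end{proof}

\subsection{Strategy of Proof: Odd and even dimensions}

Our covers come from congruence quotients of $\Gamma$. Step 1 shows that these quotients are large, and Step 2 finds subgroups in them that every totally geodesic $\Lambda$ nearly avoids.

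For odd $m$, the subgroups have prime order and $\Lambda$ avoids them entirely, so all entries of $I(\Lambda,\Delta)$ are equal. For even $m$, they are vector spaces over $\F_p$ that $\Lambda$ meets in at most a line. In that case $I(\Lambda,\Delta)$ is found by counting conjugacy classes of lines, as in Sunada's method.

\section{Step 1: The image of $\Gamma$}\label{section:step1}

Write $\SO_d$ for the special orthogonal group of the split form $\sum_i x_ix_{d+1-i}$. For an odd prime $p$, the image $\Omega_d(\Z_p)$ of $\Spin_d(\Z_p)$ is an open subgroup of index two in $\SO_d(\Z_p)$. It therefore contains the kernel of reduction modulo $p$, and its reduction contains every element of odd order in $\SO_d(\F_p)$.

We use the strong approximation theorem of Nori and Weisfeiler (\cite[Thm.~5.4]{Nori}, \cite{Weis}; see also \cite{Pink}).

\begin{thm}[Strong approximation]\label{T:SA}
Let $\mathbf{H}$ be a connected, simply connected, semisimple $\Q$--group. A finitely generated Zariski dense subgroup of $\mathbf{H}(\Q)$ is a dense subgroup of $\prod_{p\notin S}\mathbf{H}(\Z_p)$ for some finite set of primes $S$.
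\end{thm}

The following consequence is standard (compare \cite[\S 3]{LMNR}). We include the deduction to cover all lattices at once.

\begin{prop}\label{P:SA}
In suitable coordinates on $\C^d$, we have $\Gamma<\SO_d(E)$ for a finite Galois extension $E\subset\C$ of $\Q$. Choose an embedding $E\to\Q_p$ for each odd prime $p$ that splits completely in $E$. After discarding finitely many of these primes, we obtain a set $\mathcal{P}$ such that $\Gamma$ lies in $\prod_{p\in\mathcal{P}}\SO_d(\Z_p)$ and its closure contains $\prod_{p\in\mathcal{P}}\Omega_d(\Z_p)$.
\end{prop}

\begin{proof}
The lattice $\Gamma$ is finitely generated and, since $m\geq3$, rigidity allows it to be conjugated to have algebraic entries \cite{GR,Rag}. This gives the first claim.

Let $\mathbf{H}$ be the identity component of the Zariski closure of $\Gamma$ in $\mathrm{Res}_{E/\Q}\SO_d$. Over $\C$ it maps onto each factor $\SO_d$, by Borel density, so its radical is trivial. Let $\wt{\mathbf{H}}$ be its simply connected cover and $\wt\Gamma$ the preimage of $\Gamma$ in $\wt{\mathbf{H}}(\Q)$. The cokernel of $\wt{\mathbf{H}}(\Q)\to\mathbf{H}(\Q)$ is an abelian torsion group, so $\wt\Gamma$ maps onto a finite index subgroup of $\Gamma$. Hence Theorem~\ref{T:SA} applies to $\wt\Gamma$.

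Over $E$, the tautological map $\mathbf{H}\to\SO_d$ lifts to a surjection $\wt{\mathbf{H}}\to\Spin_d$. Both groups are simply connected, so this is the projection onto a direct factor. For almost all of our primes, the projection and its section are defined over $\Z_p$, and then $\wt{\mathbf{H}}(\Z_p)$ maps onto $\Spin_d(\Z_p)$.
\end{proof}

When working at one prime $p\in\mathcal{P}$, we identify $\C$ with $\ol{\Q}_p$ by a field isomorphism extending the chosen embedding of $E$.

\section{Step 2: The image of a totally geodesic $\Lambda$}\label{section:step2}

\subsection{Odd dimensions}\label{SS:Odd}

Let $d=2n$, and let $\ell\equiv1 \pmod{n(d-2)}$ be any of the infinitely many such primes that are unramified in $E$. Then $E\cap\Q(\zeta_\ell)=\Q$. By the Chebotarev density theorem, there are distinct $p_1,p_2,p_3\in\mathcal{P}$ with multiplicative orders $d-2$, $n$, $n$ modulo $\ell$.

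Choose elements $c_i\in\SO_d(\F_{p_i})$ of order $\ell$, taking $c_2,c_3$ in the subgroup $\GL_n$ that preserves a pair of complementary totally isotropic subspaces. Cauchy's theorem allows this, since $p^{d-2}-1$ divides $\abs{\SO_d(\F_p)}$ and $p^n-1$ divides $\abs{\GL_n(\F_p)}$. The degree of a primitive $\ell$th root of unity over $\F_p$ is the order of $p$ modulo $\ell$. Consequently:
\begin{itemize}
\item the characteristic polynomial of a nontrivial power of $c_1$ has an irreducible factor of degree $d-2$;
\item that of a nontrivial power of $c_2$ or $c_3$ is a product of two irreducible factors of degree $n$.
\end{itemize}

\begin{prop}\label{P:Odd}
Suppose $\gamma\in\Gamma$ reduces to a nontrivial power of $c_i$ modulo $p_i$ for $i=1,2$. Then $\gamma$ lies in no totally geodesic subgroup.
\end{prop}

\begin{proof}
Suppose $\gamma\in\Lambda$, and let $\chi\in E[t]$ be its characteristic polynomial. If $d=4$, then $U^\perp$ is a nonisotropic line, so $\chi$ has a root $\pm1$. This is impossible modulo $p_2$.

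Now let $d\geq6$. Reduction modulo $p_2$ shows that each irreducible factor of $\chi$ over $E$ has degree $n$ or $d$. Reduction modulo $p_1$ shows that one of them has degree at least $d-2>n$. Thus $\chi$ is irreducible, and its roots are simple and different from $\pm1$.

For $\sigma\in\mathrm{Aut}(\C/E)$, the subspace $\sigma U$ is again $\Lambda$--invariant and irreducible. If it projected nontrivially to both $U$ and $U^\perp$, the unbounded representation $U$ would embed in the bounded representation $U^\perp$. So $\sigma U=U$ or $\sigma U\subset U^\perp$. If $B$ is the set of eigenvalues of $\gamma$ on $U$, it follows that $\sigma B=B$ or $\sigma B\cap B=\emptyset$. The sets $\sigma B$ therefore partition the roots of $\chi$ into blocks. Each block is closed under inversion and has $\dim U$ elements.

By Hensel's lemma, $\chi=\chi_1\chi_2$ over $\Q_{p_1}$, with $\chi_1$ irreducible of degree $d-2$ and $\chi_2$ quadratic. Inversion preserves degrees over $\Q_{p_1}$, so the two roots of $\chi_2$ are inverse to each other. They lie in one block, which is then stable under $\mathrm{Gal}(\ol{\Q}_{p_1}/\Q_{p_1})$. Since $\dim U\geq3$, this block contains a root of $\chi_1$, and hence all of them. This contradicts $\dim U<d$.
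\end{proof}

\subsection{Even dimensions}\label{SS:Even}

Let $d=2n+1$ with $n\geq2$, and fix $p\in\mathcal{P}$ with $p>2d$. Let $G$ and $\Gamma(p)$ be the image and kernel of $\Gamma\to\SO_d(\F_p)$. By Proposition~\ref{P:SA}, $G$ has index at most two and contains all unipotent elements. Set $\Fr{g}=\Fr{so}_d(\F_p)$ and $D=\dim\Fr{g}$, and write $gX$ for the adjoint action of $G$ on $\Fr{g}$.

The $p$--adic logarithm maps the kernel of $\SO_d(\Z_p)\to\SO_d(\F_p)$ homeomorphically onto $p\,\Fr{so}_d(\Z_p)$. Again by Proposition~\ref{P:SA}, we get a surjective, $\Gamma$--equivariant homomorphism
\[
\lambda\colon\Gamma(p)\longrightarrow\Fr{g},\qquad \lambda(\gamma)\equiv\frac{\log\gamma}{p}\equiv\frac{\gamma-1}{p}\pmod p.
\]
For a totally geodesic $\Lambda$, let $\Fr{l}=\lambda(\Lambda\cap\Gamma(p))$, a subspace of $\Fr{g}$.

\begin{lemma}\label{L:Trace}
We have $\dim\Fr{l}\le D-2n$. Moreover, there is a nonzero proper subspace $\ol U\subset\ol{\F}_p^{\,d}$ such that each element of $\Fr{l}$ preserves $\ol U$ and has trace zero on it.
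\end{lemma}

\begin{proof}
For $\gamma\in\Lambda\cap\Gamma(p)$, the matrix $p^{-1}\log\gamma\in\Fr{so}_d(\Z_p)$ is a polynomial in $\gamma$ over $\Q_p$. It therefore lies in $\Fr{so}(U)\oplus\Fr{so}(U^\perp)$, which has codimension $\dim U\cdot\dim U^\perp\geq2n$. So the $\Z_p$--span of these matrices has rank at most $D-2n$, and $\Fr{l}$ is its image modulo $p$.

Each of these matrices has trace zero on $U$. If $\mathcal{O}$ is the valuation ring of $\ol{\Q}_p$, then $U\cap\mathcal{O}^d$ is a free direct summand of $\mathcal{O}^d$ of rank $\dim U$. Take $\ol U$ to be its reduction.
\end{proof}

Let $h,e,f\in\Fr{g}$ be the principal $\Fr{sl}_2$--triple
\[
h=\mathrm{diag}(2n,2n-2,\dots,-2n),\qquad e=\sum_{i=1}^{2n}\varepsilon_i\, u_{i,i+1},\qquad f=\sum_{i=1}^{2n}\varepsilon_i\, i(d-i)\,u_{i+1,i},
\]
where the $u_{i,j}$ are matrix units, $\varepsilon_i=1$ for $i\le n$, and $\varepsilon_i=-1$ for $i>n$. Let $h'$ be obtained from $h$ by exchanging the first two diagonal entries and also the last two. Our covers will come from the four subspaces
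\[
\Fr{s}=\innp{h,e,f},\qquad \Fr{r}=\innp{e,f},\qquad \Fr{b}=\innp{h,e},\qquad \Fr{b}'=\innp{h',e}.
\]
The unipotent elements $\exp e,\exp f\in G$ generate the usual action of $\SL_2(\F_p)$ on $\Fr{s}\cong\Fr{sl}_2(\F_p)$.

\begin{prop}\label{P:Even}
If $p$ is sufficiently large in terms of $m$, the following hold for every totally geodesic $\Lambda$.
\begin{itemize}
\item[(i)] $\dim(\Fr{l}\cap gW)\le1$ for all $g\in G$ and $W\in\{\Fr{s},\Fr{r},\Fr{b},\Fr{b}'\}$.
\item[(ii)] $\Fr{l}\cap g\Fr{s}=0$ for some $g\in G$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For a nonzero proper subspace $V\subset\ol{\F}_p^{\,d}$, let $\Fr{a}_V$ be the Lie algebra of elements of $\Fr{g}$ that preserve $V$ and have trace zero on it. Suppose $e\in\Fr{a}_V$. As $e$ has a single Jordan block, $V$ is spanned by the first $j$ basis vectors for some $0<j<d$. The trace of $h$ on $V$ is then $j(d-j)$, and that of $h'$ is $j(d-j)$ or $d-3$. These numbers are nonzero modulo $p$, so no $\Fr{a}_V$ contains $\Fr{b}$ or $\Fr{b}'$.

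Since $G$ permutes the $\Fr{a}_V$, none of them contains a conjugate of $\Fr{b}$ either. But every subalgebra of $\Fr{sl}_2(\F_p)$ of dimension at least two contains a Borel subalgebra, that is, a conjugate of $\Fr{b}$. Hence $\dim(\Fr{a}_V\cap\Fr{s})\le1$. The claim follows because $\Fr{r}\subset\Fr{s}$ and $g^{-1}\Fr{l}\subset\Fr{a}_{g^{-1}\ol U}$.

(ii) We count pairs $(g,Z)\in G\times\Fr{l}$ with $0\neq Z\in g\Fr{s}$. There are at most $p^{D-2n}$ choices of $Z$. Given $Z$, the element $X=g^{-1}Z\in\Fr{s}$ satisfies $\tr X^2=\tr Z^2$. This equation is quadratic, since $\tr h^2=(d^3-d)/3\neq0$, so it has at most $2p^2$ solutions.

Over $\ol{\F}_p$, a nonzero $X\in\Fr{s}$ is conjugate to $e$ or to a multiple of $h$, so it is regular. Its centralizer in $\SO_d$ is thus a torus or a connected unipotent group, of dimension $n$. This leaves at most $(p+1)^n$ choices of $g$ for each $X$ and $Z$.

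Each $g$ with $\Fr{l}\cap g\Fr{s}\neq0$ occurs in at least $p-1$ pairs. The number of such $g$ is therefore at most
\[
\frac{p^{D-2n}\cdot2p^2\cdot(p+1)^n}{p-1}=O(p^{D-n+1}),
\]
with a constant depending only on $m$. As $n\geq2$ and $\abs{G}\geq\frac12\abs{\SO_d(\F_p)}\sim\frac12p^D$, this is less than $\abs{G}$ for large $p$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA} for odd $m$]
Use the notation of \S\ref{SS:Odd}. Let $K$ be the kernel of $\Gamma\to\prod_{i=1}^3\SO_d(\F_{p_i})$, and let $\Delta,\Delta'$ be the preimages of
\[
\innp{(c_1,c_2,1)}\qquad\text{and}\qquad\innp{(c_1,c_2,c_3)}.
\]
These groups have odd order $\ell$, so they lie in the image of $\Gamma$ by Proposition~\ref{P:SA}. Thus $[\Delta:K]=[\Delta':K]=\ell$. By Proposition~\ref{P:Odd}, every entry of $I(\Lambda,K)$, $I(\Lambda,\Delta)$, and $I(\Lambda,\Delta')$ equals $\Lambda\cap K$.

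By Lemma~\ref{L:Covers}, the covers given by $K$ and $\Delta$ are geometrically equivalent. Their volume ratio is $\ell$, and letting $\ell\to\infty$ proves (b).

Since $\Delta$ and $\Delta'$ have the same index, the same lemma shows that their covers are geometrically isospectral. Every element of $\Delta$ has characteristic polynomial $(t-1)^d$ modulo $p_3$, while some element of $\Delta'$ does not. The two groups are therefore not conjugate in $\GL_d(\C)$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} for even $m$]
Use the notation of \S\ref{SS:Even}, with $p$ large. For each of our four subspaces $W$, put $\Gamma_W=\lambda^{-1}(W)$. Each $g\in G$ is the image of $\abs{\Fr{g}/W}$ cosets of $\Gamma_W$. Each of these cosets contributes to $I(\Lambda,\Gamma_W)$ the group
\[
\Lambda\cap\lambda^{-1}(\Fr{l}\cap gW).
\]
So we need only compare the subspaces $\Fr{l}\cap gW$. By Proposition~\ref{P:Even}(i), each is zero or a line, and it equals a given line $L\subset\Fr{l}$ exactly when $g^{-1}L\subset W$. Hence
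\begin{equation}\label{E:Count}
\#\{g\in G : \Fr{l}\cap gW=L\}=\abs{\Stab_G(L)}\cdot\#\{\text{lines in $W$ that are $G$--conjugate to $L$}\}.
\end{equation}

For (b), we compare $\Fr{r}$ with $\Fr{s}$. Given a nonzero $X\in\Fr{sl}_2(\F_p)$, choose a basis of $\F_p^2$ of the form $v,aXv$ with determinant one. Since $X^2$ is scalar, $X$ has zero diagonal in this basis. Thus every line in $\Fr{s}$ is conjugate to a line in $\Fr{r}$. By \eqref{E:Count}, the same lines occur among the $\Fr{l}\cap g\Fr{r}$ as among the $\Fr{l}\cap g\Fr{s}$. The zero subspace occurs in both families by Proposition~\ref{P:Even}(ii). Lemma~\ref{L:Covers} now shows that $\Gamma_{\Fr{r}}$ and $\Gamma_{\Fr{s}}$ give geometrically equivalent covers. Their volume ratio is $p$, and letting $p\to\infty$ proves (b).

For (a), we compare $\Fr{b}$ with $\Fr{b}'$. No root vanishes on $h$ or $h'$. So for $t\in\F_p$, upper triangular unipotent elements of $G$ conjugate $h+te$ to $h$ and $h'+te$ to $h'$. Also, $h$ and $h'$ differ by a Weyl reflection, which is represented in $G$ by a product of unipotent elements. Thus each of $\Fr{b},\Fr{b}'$ consists of the line $\innp{e}$ and $p$ lines conjugate to $\innp{h}$. The counts \eqref{E:Count} for $\Fr{b}$ and $\Fr{b}'$ therefore agree for every $L$. Subtracting from $\abs{G}$, so do the counts for the zero subspace. As $\abs{\Fr{g}/\Fr{b}}=\abs{\Fr{g}/\Fr{b}'}$, Lemma~\ref{L:Covers} shows that $\Gamma_{\Fr{b}}$ and $\Gamma_{\Fr{b}'}$ give geometrically isospectral covers.

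Finally, suppose these covers are isometric, so that an element of $\GL_d(\C)=\GL_d(\ol{\Q}_p)$ conjugates $\Gamma_{\Fr{b}}$ to $\Gamma_{\Fr{b}'}$. By Proposition~\ref{P:SA}, the $p$--adic closure of $\Gamma_W$ is $\exp(p\wt W)$, where $\wt W$ is the preimage of $W$ in $\Fr{so}_d(\Z_p)$. Taking closures and logarithms, the same element conjugates $\wt{\Fr{b}}$ to $\wt{\Fr{b}'}$. The first of these is closed under brackets, because $[h,e]=2e$. The second is not: $[h',e]$ is strictly upper triangular with superdiagonal beginning $-2,4$, so it does not lie in $\Fr{b}'$. This contradiction proves (a).
\end{proof}

\medskip

\textbf{Remark 1.} The two parities require different constructions. Let $m$ be even and let $\Gamma$ be torsion-free, cocompact, and arithmetic, so that $\Gamma<\mathbf{SO}(q)(k)$ for an admissible quadratic form $q$ over a totally real field $k$. A nontrivial $\gamma\in\Gamma$ is loxodromic, and its rotational part lies in $\SO(m-1)$ and so has eigenvalue $1$. The fixed space of $\gamma$ is therefore nonzero, positive definite, and defined over $k$. If $v\neq0$ is a $k$--rational fixed vector, then $v^\perp$ defines a closed immersed totally geodesic hypersurface, and $\gamma$ preserves $v^\perp$ with its orientation.

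Thus $\Gamma$ is the union of its totally geodesic subgroups. If $\rho$ maps $\Gamma$ onto a finite group, the condition in \cite[\S2.2]{MMS} that $\rho(\Lambda)\cap C_1=\rho(\Lambda)\cap C_2$ for all $\Lambda$ then forces $C_1=C_2$. In particular, \cite[Lemma 5.2]{MMS} cannot hold as stated for even $m$. The order estimate in its proof omits the factor $p^{rn}+1$ that a hypersurface can contribute, which appears as case (S1) of Proposition~4.3 there.

\medskip

\textbf{Remark 2.} Belolipetsky--Bogachev--Kolpakov--Slavich \cite{BBKS} have since found totally geodesic subspaces of arithmetic hyperbolic orbifolds that arise by Weil restriction rather than from quadratic subforms. Our proof covers them, because it assumes nothing about the field of definition of $U$.

\begin{thebibliography}{99}

\bibitem{BBKS} M.~Belolipetsky, N.~Bogachev, A.~Kolpakov, and L.~Slavich, \emph{Subspace stabilisers in hyperbolic lattices}, arXiv:2105.06897.

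\bibitem{GR} H.~Garland and M.~S.~Raghunathan, \emph{Fundamental domains for lattices in ($\mathbb{R}$--)rank 1 semisimple Lie groups}, Ann. of Math. \textbf{92} (1970), 279--326.

\bibitem{LMNR} C.~J.~Leininger, D.~B.~McReynolds, W.~D.~Neumann, and A.~W.~Reid, \emph{Length and eigenvalue equivalence}, Int. Math. Res. Not. (2007); arXiv:math/0606343.

\bibitem{MMS} D.~B.~McReynolds, J.~S.~Meyer, and M.~Stover, \emph{Constructing geometrically equivalent hyperbolic orbifolds}, Algebr. Geom. Topol. \textbf{17} (2017), 831--846. All references are to the version arXiv:1507.06708.

\bibitem{McR} D.~B.~McReynolds and A.~W.~Reid, \emph{The genus spectrum of a hyperbolic $3$--manifold}, Math. Res. Lett. \textbf{21} (2014), 169--185; arXiv:0901.4086.

\bibitem{Meyer} J.~S.~Meyer, \emph{Totally geodesic spectra of arithmetic hyperbolic spaces}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7549--7588.

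\bibitem{Nori} M.~V.~Nori, \emph{On subgroups of $\GL_n(\F_p)$}, Invent. Math. \textbf{88} (1987), 257--275.

\bibitem{Pink} R.~Pink, \emph{Strong approximation for Zariski dense subgroups over arbitrary global fields}, Comment. Math. Helv. \textbf{75} (2000), 608--643.

\bibitem{PR} G.~Prasad and A.~S.~Rapinchuk, \emph{Existence of irreducible $\mathbb{R}$--regular elements in Zariski-dense subgroups}, Math. Res. Lett. \textbf{10} (2003), 21--32.

\bibitem{Rag} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer--Verlag, 1972.

\bibitem{Sunada} T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

\bibitem{Weis} B.~Weisfeiler, \emph{Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups}, Ann. of Math. \textbf{120} (1984), 271--315.

\end{thebibliography}

\end{document}
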